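\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A Short Proof of the Multipoint Characterization]{A Short Proof of the Multipoint Characterization\\ of Higher-Order Sobolev Spaces}
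\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kurowski's characterization of $W^{k,p}$ by an inequality for $2^k$-tuples of points. We span a tuple by an explicit family of $k$-dimensional surfaces, apply the fundamental theorem of calculus on each surface, and average. This replaces the original induction on $k$, and it yields a single maximal operator in place of its iterates. The same argument covers fractional orders, Sobolev spaces built on Banach function spaces, and H\"older spaces.
\end{abstract}

\maketitle

\section{Introduction}

A 1996 theorem of Haj\l{}asz \cite{Haj96} describes first-order Sobolev functions without using derivatives. If $p\in(1,\infty]$ and $\Omega\subseteq\R^n$ is a $W^{1,p}$-extension domain, then $f\in L^p(\Omega)$ belongs to $W^{1,p}(\Omega)$ exactly when some nonnegative $g\in L^p(\Omega)$ satisfies
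\[
|f(x)-f(y)|\le |x-y|\,\bigl(g(x)+g(y)\bigr)
\]
for all $x,y$ outside a null set. Kurowski \cite{Kur} recently extended this to every order $k$. He replaces the pair $x,y$ by a tuple $\x=\{x_I\}_{I\subseteq[k]}$ indexed by the subsets of $[k]=\{1,\dots,k\}$. For such a tuple and a nonempty $S\subseteq[k]$, put
\begin{equation}\label{eq:defs}
\begin{gathered}
\Delta f(\x)=\sum_{I\subseteq[k]}(-1)^{k-|I|}f(x_I),\qquad
\sP^S(\x)=\sum_{A\subseteq[k]\setminus S}\Bigl|\sum_{I\subseteq S}(-1)^{|S\setminus I|}x_{I\cup A}\Bigr|,\\
\sP^{\langle k\rangle}(\x)=\sum_{\cP}\prod_{S\in\cP}\sP^S(\x),
\end{gathered}
\end{equation}
where $\cP$ runs over the partitions of $[k]$. Let $\D^k(f)$ be the set of measurable $G\colon\Omega\to[0,\infty]$ such that
\[
|\Delta f(\x)|\le \sP^{\langle k\rangle}(\x)\sum_{I\subseteq[k]}G(x_I)
\]
for all tuples $\x$ with entries in some set of full measure in $\Omega$. Our aim is a short proof of the following result.

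\begin{theorem}[{\cite[Theorem 1.1]{Kur}}]\label{thm:main}
Let $n,k\in\N$ and $p\in(1,\infty]$. Suppose that the open set $\Omega\subseteq\R^n$ admits a bounded extension operator $\E\colon W^{k,p}(\Omega)\to W^{k,p}(\R^n)$. Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $f\in W^{k,p}(\Omega)$;
\item $f\in L^p(\Omega)$ and $\D^k(f)\cap L^p(\Omega)\ne\emptyset$.
\end{enumerate}
In addition, for some $C_1,C_2>0$ and all $f\in W^{k,p}(\Omega)$,
\[
C_1\|f\|_{W^{k,p}(\Omega)}\le\|f\|_{L^p(\Omega)}+\inf_{G\in\D^k(f)}\|G\|_{L^p(\Omega)}\le C_2\|f\|_{W^{k,p}(\Omega)}.
\]
\end{theorem}

We also prove the two further characterizations given in \cite{Kur}: one for all real orders $s\ge1$ over Banach function spaces, and one for H\"older spaces. No result of \cite{Kur} is used. We do not treat the metric space theory proposed there.

The only earlier proof known to us is the original one. It obtains (a)$\Rightarrow$(b) by an induction on $k$, which rests on a long series of combinatorial lemmas and produces the iterated maximal functions $\M^{k+j-1}(\nabla^jf)$. As motivation for that induction, Kurowski considers the multi-affine map $c\colon[0,1]^k\to\R^n$ with vertices $x_I$ \cite[Propositions 3.18 and 4.6]{Kur}. He observes that, for smooth $f$, the number $\Delta f(\x)$ is the integral of $\partial_1\cdots\partial_k(f\circ c)$, and that the chain rule explains the form of $\sP^{\langle k\rangle}$. This computation does not give the theorem, because maximal functions at the vertices do not control integrals over a single surface.

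We turn it into a proof by replacing $c$ with the family
\[
\gamma_z(t)=c(t)+\rho(t)z,\qquad \rho(t)=\sum_{i=1}^k\sP^{\{i\}}(\x)\,t_i(1-t_i),\qquad |z|<1.
\]
The function $\rho$ has three useful properties. It vanishes at the vertices, so every $\gamma_z$ spans $\x$. It is a sum of functions of one variable, so it leaves the mixed derivatives of $c$ unchanged. Finally, $c(t)$ is within $2\rho(t)$ of some $x_I$, so an average over $z$ is controlled by a maximal function at that point. The outcome is that one can take $G=C\sum_{j=1}^k\M(\nabla^j\E f)$. For (b)$\Rightarrow$(a), we mollify and test the inequality on one explicit family of tuples.

The ingredients have precedents. For $k=1$, the family $\gamma_z$ is the familiar Euclidean pencil of curves; see Semmes \cite{Sem}. Averaging over a ball of varying radius is the principle of Burenkov's variable-step mollifiers \cite{Bur}. The stability of pointwise inequalities under mollification goes back to Bojarski and Haj\l{}asz; see \cite{BH} and \cite[Section 2]{Boj}. Our passage to weak derivatives is in the spirit of \cite{Haj03}. Degenerate tuples are also used in \cite{Kur} to reach the derivatives of lower order, although ours are different. Pointwise characterizations by differences with equally spaced collinear nodes appear in the work of Triebel \cite{Tri}, Haroske and Triebel \cite{HT}, and Bojarski \cite{Boj}. What we add is the choice of $\rho$, which adapts the pencil to an arbitrary $2^k$-tuple, and the short argument that results.

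Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:comb} contains two lemmas on tuples, one for each implication. The characterizations are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $B$ be the open unit ball of $\R^n$. For $h\in L^1_\loc(\R^n)$, possibly vector-valued, the Hardy--Littlewood maximal function is
\[
\M h(x)=\sup_{r>0}\fint_{B(x,r)}|h|.
\]
The operator $\M$ is bounded on $L^p(\R^n)$ for $p\in(1,\infty]$ \cite[Chapter I, Theorem 1]{Ste}.

Fix an even, nonnegative $\varphi\in C_c^\infty(B)$ with integral $1$, and let $\varphi_\eps=\eps^{-n}\varphi(\cdot/\eps)$. For $f\in L^1_\loc(\Omega)$, the mollification $f_\eps=f*\varphi_\eps$ is smooth on the open set $\Omega_\eps=\{x:\overline B(x,\eps)\subseteq\Omega\}$. As $\eps\to0$, it converges to $f$ in $L^1_\loc(\Omega)$ and at every point of the Lebesgue set $\Leb(f)$, which has full measure. If $\nabla^jf$ exists weakly, then $\nabla^j(f_\eps)=(\nabla^jf)_\eps$, and hence $|\nabla^j(f_\eps)|\le|\nabla^jf|_\eps$.

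\begin{lemma}\label{lem:average}
Let $0\le h\in L^1_\loc(\R^n)$, $\eps>0$, $r\ge0$, and $|y-x|\le2r$. Then
\[
\fint_Bh_\eps(y+rz)\dd z\le C\fint_{B(x,3r+\eps)}h\le C\,\M h(x),
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
The left-hand side equals $\int hK$, where $K$ is the convolution of $\varphi_\eps$ with the uniform probability measure on $B(y,r)$ (a point mass if $r=0$). The function $K$ vanishes outside $B(x,3r+\eps)$. Convolution with a probability measure does not increase the supremum norm, so $K\le C\min(r^{-n},\eps^{-n})\le 4^nC(3r+\eps)^{-n}$.
\end{proof}

We need two formulas from calculus. Write $Q=[0,1]^k$, let $\one_I$ be the vertex of $Q$ corresponding to $I\subseteq[k]$, and put $\partial^S=\prod_{i\in S}\partial/\partial t_i$. Let $u\colon\R^n\to\R$ and $\gamma\colon Q\to\R^n$ be smooth. The fundamental theorem of calculus, applied once in each variable, gives
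\begin{equation}\label{eq:ftc}
\sum_{I\subseteq[k]}(-1)^{k-|I|}u(\gamma(\one_I))=\int_Q\partial^{[k]}(u\circ\gamma)\dd t.
\end{equation}
The chain rule, in Fa\`a di Bruno's form, gives
\begin{equation}\label{eq:chain}
\partial^{[k]}(u\circ\gamma)=\sum_{\cP}\nabla^{|\cP|}u(\gamma)\cdot\bigotimes_{S\in\cP}\partial^S\gamma,
\end{equation}
where the sum is over the partitions of $[k]$. Indeed, each new derivative $\partial_i$ falls either on $\nabla^{|\cP|}u(\gamma)$, creating the block $\{i\}$, or on a factor $\partial^S\gamma$, adding $i$ to $S$. Every partition arises exactly once in this way.

\subsection{Conventions and Notation}
\begin{itemize}
\item Vectors and tensors carry the Euclidean inner product and norm, and $0\cdot\infty=0$.
\item The letter $C$ denotes a constant that may change from line to line. It depends only on $n$ and $k$ unless stated otherwise.
\item An order $s>0$ is always written as $s=k-1+\theta$ with $k\in\N$ and $\theta\in(0,1]$.
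\item We write $\x\subseteq F$ if every $x_I$ lies in $F$, and $\sum_I$ for the sum over all $I\subseteq[k]$.
\item Extension operators need not be linear.
\end{itemize}

\section{A Combinatorial Prelude}\label{sec:comb}

\begin{definition}
For $\x=\{x_I\}_{I\subseteq[k]}\subseteq\R^n$ and $i,j\in[k]$, let
\[
a_i=\sP^{\{i\}}(\x),\qquad \sP^{(j)}(\x)=\sum_{|\cP|=j}\,\prod_{S\in\cP}\sP^S(\x),
\]
where the sum is over the partitions of $[k]$ into $j$ blocks. For $s=k-1+\theta$, let
\[
\sP^{\langle s\rangle}(\x)=a_1\cdots a_{k-1}a_k^\theta+\sum_{j=1}^{k-1}\sP^{(j)}(\x).
\]
\end{definition}

For $s=k$ this agrees with \eqref{eq:defs}. All of these quantities are unchanged when $\x$ is translated.

The \emph{multi-affine interpolant} of $\x$ is
\[
c(t)=\sum_Ix_I\prod_{i\in I}t_i\prod_{i\in[k]\setminus I}(1-t_i),\qquad t\in Q.
\]
It is the unique map that is affine in each variable and satisfies $c(\one_I)=x_I$ for all $I$. For nonempty $S\subseteq[k]$, differentiation gives
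\[
\partial^Sc(t)=\sum_{A\subseteq[k]\setminus S}\Bigl(\sum_{I\subseteq S}(-1)^{|S\setminus I|}x_{I\cup A}\Bigr)\prod_{i\in A}t_i\prod_{i\in[k]\setminus(S\cup A)}(1-t_i).
\]
Consequently,
\begin{equation}\label{eq:interp}
\sP^S(\x)=\sum_{A\subseteq[k]\setminus S}|\partial^Sc(\one_A)|\qquad\text{and}\qquad|\partial^Sc|\le\sP^S(\x)\ \text{ on }Q.
\end{equation}

\begin{lemma}[A pencil of surfaces]\label{lem:pencil}
Given $\x=\{x_I\}_{I\subseteq[k]}\subseteq\R^n$, define
\[
\rho(t)=\sum_{i=1}^ka_i\,t_i(1-t_i),\qquad\gamma_z(t)=c(t)+\rho(t)z\qquad(t\in Q,\ z\in B).
\]
Then:
\begin{enumerate}[label=(\alph*)]
\item $\gamma_z(\one_I)=x_I$ for every $I\subseteq[k]$;
\item $|\partial^S\gamma_z|\le2\sP^S(\x)$ on $Q$ for every nonempty $S\subseteq[k]$;
\item for every $t\in Q$, $\eps>0$, and $0\le h\in L^1_\loc(\R^n)$,
\[
\fint_Bh_\eps(\gamma_z(t))\dd z\le C\sum_I\M h(x_I).
\]
\end{enumerate}
\end{lemma}

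\begin{proof}
Part (a) holds because $\rho$ vanishes at the vertices. Part (b) follows from \eqref{eq:interp}, since $|\partial_i\rho|\le a_i$ and $\partial^S\rho=0$ for $|S|\ge2$. For (c), let $\one_I$ be a vertex nearest to $t$. As $|\partial_ic|\le a_i$,
\[
|c(t)-x_I|\le\sum_{i=1}^ka_i\min(t_i,1-t_i)\le2\rho(t).
\]
Now apply Lemma~\ref{lem:average} with $x=x_I$, $y=c(t)$, and $r=\rho(t)$.
\end{proof}

For integers $0\le m\le k-1$, put
\[
\omega_m(r)=r^{s-m}+\sum_{j=1}^{k-m-1}r^j,\qquad r\ge0.
\]
Thus $\omega_{k-1}(r)=r^\theta$. If $m+1\le s$, then $\omega_m(r)\le kr$ for $r\le1$.

\begin{lemma}[Test tuples]\label{lem:test}
Let $0\le m\le k-1$ and $K=[k]\setminus[m]$. Fix $x,y\in\R^n$, $\delta>0$, and unit vectors $v_1,\dots,v_m$. Define
\[
x_I=\delta\sum_{i\in I\cap[m]}v_i+\begin{cases}y&\text{if }K\subseteq I,\\ x&\text{otherwise.}\end{cases}
\]
Then $\sP^{\langle s\rangle}(\x)\le C\delta^m\omega_m(|x-y|)$. Moreover, every function $u$ defined at the points $x_I$ satisfies
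\[
\Delta u(\x)=D_\delta u(y)-D_\delta u(x),\qquad\text{where}\quad D_\delta u(w)=\sum_{J\subseteq[m]}(-1)^{m-|J|}u\Bigl(w+\delta\sum_{i\in J}v_i\Bigr).
\]
\end{lemma}

\begin{proof}
The interpolant of $\x$ is $c(t)=x+\delta\sum_{i\le m}t_iv_i+(y-x)\prod_{i\in K}t_i$. Put $r=|x-y|$. By \eqref{eq:interp}, we have $\sP^{\{i\}}\le2^k\delta$ for $i\le m$, we have $\sP^S\le2^kr$ for nonempty $S\subseteq K$, and $\sP^S=0$ for all other nonempty $S$. So a partition contributes to $\sP^{\langle s\rangle}$ only if it consists of the singletons $\{1\},\dots,\{m\}$ and of $j\ge1$ blocks inside $K$. Its contribution is at most $C\delta^mr^j$ when $j<k-m$. The remaining term is $a_1\cdots a_{k-1}a_k^\theta\le C\delta^mr^{s-m}$. This proves the estimate.

For the identity, write $I=J\cup L$ with $J\subseteq[m]$ and $L\subseteq K$. The terms with $L=K$ give $D_\delta u(y)$. The other terms give $-D_\delta u(x)$, because $\sum_{L\subsetneq K}(-1)^{|K\setminus L|}=-1$.
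\end{proof}

\section{The Main Results}\label{sec:main}

\subsection{Local results}

We start with the estimate behind (a)$\Rightarrow$(b) in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:integer}
If $f\in W^{k,1}_\loc(\R^n)$ and $\x=\{x_I\}_{I\subseteq[k]}\subseteq\Leb(f)$, then
\[
|\Delta f(\x)|\le C\sum_{j=1}^k\sP^{(j)}(\x)\sum_I\M(\nabla^jf)(x_I).
\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:ftc} and \eqref{eq:chain} with $u=f_\eps$ and $\gamma=\gamma_z$. By parts (a) and (b) of Lemma~\ref{lem:pencil}, for every $z\in B$,
\[
|\Delta f_\eps(\x)|\le2^k\sum_{j=1}^k\sP^{(j)}(\x)\int_Q|\nabla^jf|_\eps(\gamma_z(t))\dd t.
\]
Average over $z\in B$, exchange the two integrals, and apply part (c) with $h=|\nabla^jf|$. This gives the asserted bound for $f_\eps$, with a right-hand side independent of $\eps$. Since $f_\eps(x_I)\to f(x_I)$ as $\eps\to0$, the theorem follows.
\end{proof}

\begin{remark}
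The proof uses only balls of radius $3\rho(t)+\eps\le\frac34\ell+\eps$, where $\ell=a_1+\dots+a_k$. Hence, for $\ell>0$, the operator $\M$ may be restricted to radii at most $\ell$. The corresponding estimate in \cite[Theorem 4.8]{Kur} has radii up to $2^{k^2}\ell$ and applies the operator $k+j-1$ times.
\end{remark}

\begin{definition}
Let $s=k-1+\theta$, and let $f$ be a measurable, possibly vector-valued function on an open set $\Omega\subseteq\R^n$. We write $G\in\D^s(f)$ if $G\colon\Omega\to[0,\infty]$ is measurable and there is a set $F\subseteq\Omega$ of full measure such that
\begin{equation}\label{eq:Ds}
|\Delta f(\x)|\le\sP^{\langle s\rangle}(\x)\sum_IG(x_I)
\end{equation}
for all $\x=\{x_I\}_{I\subseteq[k]}\subseteq F$.
\end{definition}

For $s\le1$, inequality \eqref{eq:Ds} reads $|f(x)-f(y)|\le|x-y|^s(G(x)+G(y))$.

\begin{lemma}\label{lem:mollify}
If $f$ and $G\in\D^s(f)$ are locally integrable on $\Omega$, then the pair $f_\eps,G_\eps$ satisfies \eqref{eq:Ds} for every $\x\subseteq\Omega_\eps$.
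\end{lemma}

\begin{proof}
Fix $\x\subseteq\Omega_\eps$. For almost every $w\in B(0,\eps)$ we have $\x-w\subseteq F$, and always $\sP^{\langle s\rangle}(\x-w)=\sP^{\langle s\rangle}(\x)$. Write \eqref{eq:Ds} for $\x-w$ and integrate against $\varphi_\eps(w)\dd w$.
\end{proof}

The next result gives (b)$\Rightarrow$(a), on an arbitrary open set.

\begin{theorem}\label{thm:converse}
Let $s=k-1+\theta$, let $\Omega\subseteq\R^n$ be open, and let $f,G\in L^1_\loc(\Omega)$ with $G\in\D^s(f)$. Then:
\begin{enumerate}[label=(\alph*)]
\item for $1\le|\beta|\le s$, the weak derivative $\partial^\beta f$ exists and $|\partial^\beta f|\le CG$ almost everywhere;
\item for $|\alpha|=m\le k-1$ and all $x,y$ in a set of full measure,
\[
|\partial^\alpha f(x)-\partial^\alpha f(y)|\le C\,\omega_m(|x-y|)\bigl(G(x)+G(y)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $|\alpha|=m\le k-1$, and choose coordinate vectors $v_1,\dots,v_m$ with $\partial^\alpha=\partial_{v_1}\cdots\partial_{v_m}$. For $x,y\in\Omega_\eps$ and small $\delta$, the tuple of Lemma~\ref{lem:test} lies in $\Omega_\eps$. Apply Lemma~\ref{lem:mollify} to it, divide by $\delta^m$, and let $\delta\to0$. As $f_\eps$ is smooth, $\delta^{-m}D_\delta f_\eps\to\partial^\alpha f_\eps$. As $G_\eps$ is continuous, each $G_\eps(x_I)$ tends to $G_\eps(x)$ or $G_\eps(y)$. Therefore
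\begin{equation}\label{eq:twopoint}
|\partial^\alpha f_\eps(x)-\partial^\alpha f_\eps(y)|\le C\,\omega_m(|x-y|)\bigl(G_\eps(x)+G_\eps(y)\bigr)\qquad(x,y\in\Omega_\eps).
\end{equation}

If $m+1\le s$, divide by $|x-y|$ and let $y\to x$ along a coordinate direction. This shows that $|\partial^\beta f_\eps|\le CG_\eps$ on $\Omega_\eps$ whenever $1\le|\beta|\le s$. Hence, for $\psi\in C_c^\infty(\Omega)$,
\[
\Bigl|\int f\,\partial^\beta\psi\Bigr|=\lim_{\eps\to0}\Bigl|\int\psi\,\partial^\beta f_\eps\Bigr|\le C\int|\psi|\,G.
\]
The measure $G\dd x$ is $\sigma$-finite, so the dual of $L^1(G\dd x)$ is $L^\infty(G\dd x)$. By the Hahn--Banach theorem, there is a measurable $b$ with $|b|\le C$ such that $(-1)^{|\beta|}\int f\,\partial^\beta\psi=\int\psi\,bG$ for all $\psi\in C_c^\infty(\Omega)$. In other words, $\partial^\beta f=bG$, which proves (a). For (b), let $\eps\to0$ in \eqref{eq:twopoint} with $x,y\in\Leb(\partial^\alpha f)\cap\Leb(G)$.
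\end{proof}

These two theorems suffice for Theorem~\ref{thm:main}. To reach fractional orders, we add one integration by parts to the proof of Theorem~\ref{thm:integer}.

\begin{theorem}\label{thm:fractional}
Let $s=k-1+\theta$ with $k\ge2$. Let $f\in W^{k-1,1}_\loc(\R^n)$, and let $g\in\D^\theta(\nabla^{k-1}f)$ be locally integrable. Then \eqref{eq:Ds} holds for every $\x\subseteq\Leb(f)$ with
\[
G=C\Bigl(\M g+\sum_{j=1}^{k-1}\M(\nabla^jf)\Bigr).
\]
\end{theorem}

\begin{proof}
Use \eqref{eq:ftc} and \eqref{eq:chain} with $u=f_\eps$ and $\gamma=\gamma_z$, and average over $z$. The partitions with at most $k-1$ blocks are estimated as in Theorem~\ref{thm:integer}. It remains to treat
\[
T=\nabla^ku(\gamma)\cdot(\partial_1\gamma\otimes\dots\otimes\partial_k\gamma).
\]
Fix $z\in B$ and $t'\in[0,1]^{k-1}$. For $\tau\in[0,1]$, put
\[
y_\tau=\gamma(t',\tau),\qquad H(\tau)=\nabla^{k-1}u(y_\tau),\qquad V(\tau)=(\partial_1\gamma\otimes\dots\otimes\partial_{k-1}\gamma)(t',\tau).
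\]
Then $T(t',\tau)=H'(\tau)\cdot V(\tau)$, and integration by parts gives
\[
\int_0^1T(t',\tau)\dd\tau=\bigl(H(1)-H(0)\bigr)\cdot V(0)+\int_0^1\bigl(H(1)-H(\tau)\bigr)\cdot V'(\tau)\dd\tau.
\]
By Lemma~\ref{lem:pencil}(b),
\[
|y_1-y_0|\le2a_k,\qquad|V|\le Ca_1\cdots a_{k-1},\qquad|V'|\le C\sum_{i<k}\sP^{\{i,k\}}(\x)\prod_{l<k,\;l\ne i}a_l=C\,\Sigma,
\]
where $\Sigma\le\sP^{(k-1)}(\x)$, since its terms come from distinct partitions of $[k]$ into $k-1$ blocks. Lemma~\ref{lem:mollify}, applied to $\nabla^{k-1}f$ and $g$, yields $|H(1)-H(0)|\le2a_k^\theta\bigl(g_\eps(y_0)+g_\eps(y_1)\bigr)$. Thus, with $h=|\nabla^{k-1}f|$,
\[
\Bigl|\int_0^1T(t',\tau)\dd\tau\Bigr|\le C\,\sP^{\langle s\rangle}(\x)\Bigl(g_\eps(y_0)+g_\eps(y_1)+h_\eps(y_1)+\int_0^1h_\eps(y_\tau)\dd\tau\Bigr).
\]
Average over $z$ using Lemma~\ref{lem:pencil}(c), which holds at every point of the closed cube, and integrate over $t'$. This bounds the contribution of $T$ by $C\,\sP^{\langle s\rangle}(\x)\sum_I(\M g+\M h)(x_I)$. Finally, let $\eps\to0$.
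\end{proof}

\subsection{Higher-order Sobolev spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in W^{k,p}(\Omega)$. By Theorem~\ref{thm:integer}, the restriction of $G=C\sum_{j=1}^k\M(\nabla^j\E f)$ to $\Omega$ belongs to $\D^k(f)$. Since $\M$ and $\E$ are bounded, $\|G\|_{L^p(\Omega)}$ is at most a constant, independent of $f$, times $\|f\|_{W^{k,p}(\Omega)}$. This proves (a)$\Rightarrow$(b) and the upper estimate.

Conversely, let $f\in L^p(\Omega)$ and $G\in\D^k(f)\cap L^p(\Omega)$. Theorem~\ref{thm:converse}(a) gives $\|\partial^\beta f\|_{L^p(\Omega)}\le C\|G\|_{L^p(\Omega)}$ for $1\le|\beta|\le k$. This proves (b)$\Rightarrow$(a), and taking the infimum over $G$ gives the lower estimate.
\end{proof}

Because the local results are pointwise, the space $L^p$ can be replaced by a more general one.

\begin{definition}
By a \emph{Banach function space} we mean a Banach space $\cF(\Omega)\subseteq L^1_\loc(\Omega)$ with the ideal property: if $f$ is measurable, $h\in\cF(\Omega)$, and $|f|\le|h|$ almost everywhere, then $f\in\cF(\Omega)$ and $\|f\|_\cF\le\|h\|_\cF$. This includes the spaces considered in \cite{Kur}. The norm is taken to be infinite outside $\cF(\Omega)$. When $\cF(\R^n)$ and $\cF(\Omega)$ occur together, restriction to $\Omega$ is assumed not to increase the norm.

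The spaces $W^k\cF(\Omega)$, $\cM^s\cF(\Omega)$, and $M^s\cF(\Omega)$ consist of the functions for which the following respective norms are defined and finite:
\begin{gather*}
\|f\|_{W^k\cF}=\sum_{j=0}^k\bigl\||\nabla^jf|\bigr\|_\cF,\qquad
\|f\|_{\cM^s\cF}=\|f\|_\cF+\inf_{G\in\D^s(f)}\|G\|_\cF,\\
\|f\|_{M^s\cF}=\|f\|_{W^{k-1}\cF}+\inf_{g\in\D^\theta(\nabla^{k-1}f)}\|g\|_\cF.
\end{gather*}
\end{definition}

\begin{theorem}[{\cite[Theorem 4.26]{Kur}}]
Let $s\ge1$, let $\Omega\subseteq\R^n$ be open, and let $\cF(\Omega)$ be a Banach function space.
\begin{enumerate}[label=(\alph*)]
\item The space $\cM^s\cF(\Omega)$ embeds continuously into $M^s\cF(\Omega)$.
\item The reverse embedding holds if $\M$ is bounded on $\cF(\R^n)$ and there is a bounded extension operator $\E\colon M^s\cF(\Omega)\to M^s\cF(\R^n)$.
\end{enumerate}
For $s=k\in\N$, both assertions also hold with $W^k\cF$ in place of $M^s\cF$ throughout.
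\end{theorem}

\begin{proof}
The assertions about $W^k\cF$ follow from the proof of Theorem~\ref{thm:main} with $\cF$ in place of $L^p$. For $s=1$, the spaces $M^s\cF$ and $\cM^s\cF$ have the same definition. So assume $k\ge2$.

(a) Let $f\in\cF(\Omega)$ and $G\in\D^s(f)\cap\cF(\Omega)$. By Theorem~\ref{thm:converse}, $|\nabla^jf|\le CG$ for $1\le j\le k-1$. Also $CG\in\D^\theta(\nabla^{k-1}f)$, since $\omega_{k-1}(r)=r^\theta$. Use the ideal property and take the infimum over $G$.

(b) Let $f\in M^s\cF(\Omega)$ and $g\in\D^\theta(\nabla^{k-1}\E f)\cap\cF(\R^n)$. Apply Theorem~\ref{thm:fractional} to $\E f$ and restrict to $\Omega$. We obtain $G\in\D^s(f)$ with
\[
\|G\|_{\cF(\Omega)}\le C'\bigl(\|\E f\|_{W^{k-1}\cF(\R^n)}+\|g\|_{\cF(\R^n)}\bigr),
\]
where $C'$ depends on $n$, $k$, and the norm of $\M$. Take the infimum over $g$ and use the boundedness of $\E$.
\end{proof}

\subsection{H\"older spaces}

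\begin{definition}
The space $C_b^{k-1,\theta}(\overline\Omega)$ consists of those $f\in C^{k-1}(\Omega)$ for which $f,\nabla f,\dots,\nabla^{k-1}f$ extend continuously to $\overline\Omega$ and the norm
\[
\sum_{j=0}^{k-1}\sup_\Omega|\nabla^jf|+\sup_{x,y\in\Omega,\;x\ne y}\frac{|\nabla^{k-1}f(x)-\nabla^{k-1}f(y)|}{|x-y|^\theta}
\]
is finite. The space $\cM^sL^\infty(\Omega,\#)$ consists of the bounded functions $f\colon\Omega\to\R$ that satisfy \eqref{eq:Ds} for \emph{every} $\x\subseteq\Omega$ with some constant $G$. Its norm is $\sup|f|+\inf G$. No measurability is assumed.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.35]{Kur}}]
Let $s=k-1+\theta>1$, and let $\Omega\subseteq\R^n$ be open.
\begin{enumerate}[label=(\alph*)]
\item The space $\cM^sL^\infty(\Omega,\#)$ embeds continuously into $C_b^{k-1,\theta}(\overline\Omega)$.
\item If there is a bounded extension operator $\E\colon C_b^{k-1,\theta}(\overline\Omega)\to C_b^{k-1,\theta}(\R^n)$, then the two spaces coincide and their norms are equivalent.
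\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $f$ be bounded and satisfy \eqref{eq:Ds} everywhere with a constant $G$. Lemma~\ref{lem:test} with $m=0$ gives $|f(x)-f(y)|\le CG\,\omega_0(|x-y|)$ for all $x,y\in\Omega$. So $f$ is uniformly continuous, and Theorem~\ref{thm:converse} applies.

For $1\le|\alpha|=m\le k-1$, it shows that, on a set of full measure, $\partial^\alpha f$ is bounded by $CG$ and has modulus of continuity $CG\,\omega_m$. That set is dense in $\overline\Omega$, so $\partial^\alpha f$ has a representative on $\overline\Omega$ with the same two properties. Hence $f_\eps$ and its derivatives up to order $k-1$ converge locally uniformly in $\Omega$, and $f\in C^{k-1}(\Omega)$. Since $\omega_{k-1}(r)=r^\theta$, the norm of $f$ in $C_b^{k-1,\theta}(\overline\Omega)$ is at most $\sup|f|+CG$.

(b) Let $f\in C_b^{k-1,\theta}(\overline\Omega)$. Apply Theorem~\ref{thm:fractional} to $\E f$, taking for $g$ the H\"older constant of $\nabla^{k-1}\E f$. Every point is a Lebesgue point of $\E f$, and $\M h\le\sup|h|$ for every $h$. Thus \eqref{eq:Ds} holds for all $\x\subseteq\Omega$ with $G=C\|\E f\|_{C_b^{k-1,\theta}(\R^n)}$. Together with (a) and the boundedness of $\E$, this proves the claim.
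\end{proof}

\end{document}
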